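\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\Def}{\operatorname{Def}}
\newcommand{\dlog}{\operatorname{dlog}}

\begin{document}
\title[Maximal unipotent monodromy and Borcea--Voisin 3-folds]{Maximal unipotent monodromy for Calabi--Yau 3-folds of Borcea--Voisin type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a Calabi--Yau 3-fold of Borcea--Voisin type, i.e.\ a crepant resolution of $(S\times E)/(\Z/n\Z)$, where $S$ is a K3 surface, $E$ is an elliptic curve and $n=2,3,4,6$. For every such $X$ we decide whether its full deformation family contains a degeneration with maximal unipotent monodromy. For $n=2,3$ the known obstructions are the only ones. For $n=4,6$ there are three further classes of exceptions. Two of them are not caused by maximal automorphisms, and they realize eight pairs of Hodge numbers.
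\end{abstract}

\maketitle

\section{Introduction}

Mirror symmetry for a family of Calabi--Yau 3-folds is formulated near a boundary point with maximal unipotent monodromy, \cite{Mo}. Among the first mirror pairs were the quotients of the product of a K3 surface $S$ and an elliptic curve $E$ by an involution, due to Borcea \cite{Bo} and Voisin \cite{V}. Rohde \cite{R} showed that the same construction with an automorphism of order 3 can produce families with no such boundary point. The cause is a maximal automorphism, i.e.\ one which extends to all deformations, acting on the period by a non-real root of unity. Further examples of this kind are in \cite{GvG}, \cite{G}. Cynk and van Straten \cite{CvS} found examples of a different nature among double octics.

Cattaneo and Garbagnati \cite{CG} study the construction for a purely non-symplectic automorphism $\alpha$ of $S$ of any of the possible orders $n=2,3,4,6$. They compute the Hodge numbers of the resulting 3-fold $X$. They also prove that there is no maximal unipotent monodromy if $n\geq3$ and no non-trivial power of $\alpha$ fixes a curve of positive genus. Since then the pairs $(S,\alpha)$ have been classified by Brandhorst and Hofmann \cite{BH}, and the Hodge numbers and fixed loci have been studied further by Burek \cite{B1}, \cite{B2}. To our knowledge the monodromy problem has remained open, apart from particular examples, when $n\geq 3$ and a curve of positive genus is fixed. In this situation the quotients form a proper subfamily of the family of $X$, and one has to control all the other deformations.

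Here we solve the problem for every pair $(S,\alpha)$ (Theorem \ref{thm: main}), without using the classification. For $n=3$ the sufficient condition of \cite{R}, \cite{CG} is also necessary. For $n=4,6$ it is not, and there are exactly three further classes without maximal unipotent monodromy. One of them still has a maximal automorphism of order 3. The other two are detected by configurations of $(-2)$-curves on $S$, and Rohde's criterion does not apply to them (Proposition \ref{prop: table}). They include the 3-fold with Hodge numbers $(46,10)$ in the tables of \cite{CG}. We use the one-parameter notion of maximal unipotent monodromy (Definition \ref{def: mum}). The negative results therefore also exclude the multi-parameter boundary points of \cite{Mo}; the positive ones assert the one-parameter statement.

Several ideas come from elsewhere. Deforming a curve of Du Val singularities by means of its 1-forms is well known, see e.g.\ \cite{Sz}. The degenerations we construct are weak coupling limits in the sense of Sen \cite{Sen}, and obstructions to such limits are studied in \cite{HLS}. Proposition \ref{prop: e} follows the principle that coregularity zero forces a 2-complement, \cite{FFMP}, although our proof does not use that theorem.

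Section \ref{sec: prel} gives a local criterion for maximal unipotent monodromy. Section \ref{sec: BV} contains the main theorem and the deformations of $X$. Sections \ref{sec: 2}--\ref{sec: 6} treat the four orders, and the Appendix lists the exceptions of the new kind.

\section{Preliminary results}\label{sec: prel}

\subsection{Maximal unipotent monodromy}
A Calabi--Yau 3-fold $X$ is smooth and projective, with trivial canonical bundle and $h^{1,0}=h^{2,0}=0$. Its Kuranishi space $\Def(X)$ is smooth of dimension $h^{2,1}(X)$.

\begin{definition}\label{def: mum}
We say that $X$ \emph{admits MUM} if there is a smooth projective family over an algebraic curve, with fibers deformation equivalent to $X$, such that $N^3\neq0$ at some puncture. Here $N$ is the logarithm of the unipotent part of the local monodromy on $H^3$.
\end{definition}

\begin{proposition}[\cite{R}]\label{prop: Rohde}
If an automorphism of $X$ extends over $\Def(X)$ and acts on $H^{3,0}$ by a non-real number, then $F^2H^3$ is constant on $\Def(X)$. If $F^2H^3$ is constant, then $X$ does not admit MUM.
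\end{proposition}

Indeed $N^3$ has rank at most 1, and its rank is even if it preserves $F^2$ and $\overline{F^2}$.

\subsection{Corners of differential forms}
Let $K$ be either $\C$ or the algebraic closure of the function field of a complex curve. Let $L$ be the algebraic closure of the function field of an $\ell$-dimensional variety over $K$. A \emph{form} is a non-zero element of $\bigwedge^\ell\Omega_{L/K}$, so it may involve radicals. We ignore factors in $K^*$.

\begin{definition}
A \emph{corner} of a form $\omega$ is a valuation $v$ of $L$, trivial on $\C$ and non-trivial on $K$ if $K\neq\C$, such that
\[\omega=\psi\,\dlog x_1\wedge\dots\wedge\dlog x_\ell,\qquad v(\psi)\in v(K^*),\]
for some $x_i\in L$ whose values are $\Q$-linearly independent modulo $v(K^*)$.
\end{definition}

Suppose $K\neq\C$ and take $t\in K$ with $v(t)>0$. Scale $\omega$ so that $v(\psi)=0$. Choose a smooth projective complex model, fibered over the curve, on which the divisors of $t,\psi,x_i$ have simple normal crossings. The center of $v$ is a point on $\ell+1$ components, whose local equations $u_i$ have independent values, and there
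\begin{equation}\label{eq: corner}
\omega\wedge\dlog t=(\text{unit})\cdot\dlog u_0\wedge\dots\wedge\dlog u_\ell .
\end{equation}
The same holds for $K=\C$, omitting $t$. It follows that the condition on $v(\psi)$ does not depend on the $x_i$, and that a form with a corner has a real-valued corner. By composing valuations one obtains two further facts, which we use freely.
\begin{itemize}
\item If $\omega$ has a simple pole whose residue has a corner, then $\omega$ has a corner.
\item If one member of a one-parameter algebraic family of forms has a corner over $\C$, then the generic member has a corner.
\end{itemize}

\begin{lemma}\label{lem: Deligne}
Let a finite abelian group act on a smooth projective complex variety $V$, preserving a simple normal crossings divisor $D$. Let $\Theta$ be a top-degree form of character $\chi$, regular on $V\smallsetminus D$, which has logarithmic poles and non-zero residue at a 0-dimensional stratum $P$ of $D$. Then $H^0(K_V+D)$ contains a form of character $\chi$ and one of character $\bar\chi$, both with non-zero residue at $P$.
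\end{lemma}
\begin{proof}
Let $\ell=\dim V$. Integration over the small torus around $P$ is a rational functional on $H^\ell(V\smallsetminus D)$. It is non-zero on the $\chi$-eigenspace, hence on the $\bar\chi$-eigenspace. By \cite{De} it vanishes on $W_{2\ell-1}$, and $H^\ell=F^\ell+W_{2\ell-1}$ with $F^\ell=H^0(K_V+D)$.
\end{proof}

\begin{proposition}\label{prop: criterion}
A family of Calabi--Yau 3-folds over a curve has $N^3\neq0$ at some puncture if and only if the 3-form $\Omega$ of its generic fiber has a corner.
\end{proposition}
\begin{proof}
By \cite[Theorem 4.1.10]{NX}, $N^3\neq 0$ if and only if the essential skeleton has dimension 3. This means that, after a base change and on a normal crossings model, some $K$-multiple of $\Omega\wedge\dlog t$ is logarithmic along the whole special fiber and has non-zero residue at a quadruple point. Such a point gives a corner. Conversely, given a corner, apply Lemma \ref{lem: Deligne} to \eqref{eq: corner} and its polar divisor. This divisor is vertical, so the logarithmic form obtained is a $K$-multiple of $\Omega\wedge\dlog t$.
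\end{proof}

\begin{lemma}\label{lem: elliptic}
Let $\omega$ be a form and $y^2=x^3+ax+b$ an elliptic curve over $L$.
\begin{enumerate}
\item If $v$ is a corner of $\omega\wedge dx/y$, then $ab\neq0$, $3v(a)=2v(b)$, and $v|_L$ is a corner of $\omega/a^{1/4}$.
\item A corner of $\omega/a^{1/4}$ with $v(j)<0$ extends to a corner of $\omega\wedge dx/y$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By Abhyankar's inequality $v(L^*)/v(K^*)$ has rank $\ell$, and there is $c\in L$ with $\delta:=v(x-c)\notin v(L^*)$. Let $\lambda_i$ be the roots of the cubic. Then
\[\frac{dx}{y}=\frac{x-c}{\prod(x-\lambda_i)^{1/2}}\,\dlog(x-c),\qquad v(x-\lambda_i)=\min(\delta,v(c-\lambda_i)).\]
The value of the coefficient must lie in $v(L^*)$. So $v(c-\lambda_i)>\delta$ for exactly two roots, say $\lambda_1,\lambda_2$, and this value is $-\frac12v(\lambda_1-\lambda_3)$. As $\sum\lambda_i=0$, we have $v(a)=2v(\lambda_1-\lambda_3)$ and $v(b)=3v(\lambda_1-\lambda_3)$.

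(2) We can number the roots so that $v(\lambda_1-\lambda_2)>v(\lambda_1-\lambda_3)$. Give $x-\lambda_1$ a new independent value between these two.
\end{proof}

\subsection{Birational models of families}

\begin{lemma}\label{lem: families}
Let $(Y_\beta)_{\beta\in M}$ be an algebraic family of 3-folds over an irreducible variety, and $X'$ a Calabi--Yau 3-fold birational to $X$. Let $\kappa$ be a holomorphic map from a non-empty analytic open subset of $M$ to $\Def(X')$, such that $Y_\beta$ is birational to $X'_{\kappa(\beta)}$.
\begin{enumerate}
\item There is a dense Zariski open $M^\circ\subset M$ such that $X$ admits MUM whenever the 3-form has a corner over a curve meeting $M^\circ$.
\item If the image of $\kappa$ has an interior point and $X$ admits MUM, then every dense Zariski open subset of $M$ meets a curve over which the 3-form has a corner.
\end{enumerate}
\end{lemma}
\begin{proof}
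Consider a smooth family of Calabi--Yau 3-folds over a smooth irreducible base. The existence of a curve with $N^3\neq0$ is not affected by dominant base change. Indeed, in a normal crossings compactification the local monodromy depends only on the boundary point and the orders of contact. So the curve can be moved to meet any dense open set, and then lifted after a finite cover. By Proposition \ref{prop: criterion} this property is not affected by fiberwise birational maps either.

Let $\mathcal H$ be the component of the Hilbert scheme of smooth 3-folds containing $X'$. Its family is complete at each point, since $h^{2,0}=0$. Birational maps between members of two algebraic families are parametrized by countably many varieties. By Baire's theorem one of these dominates $M$, and in case (2) we can take it to dominate $\mathcal H$ too. Finally, birational Calabi--Yau 3-folds have the same Kuranishi space, with birational fibers, \cite[Section 12]{KM}. So the same argument applies to any two components with birational members, and $X$ admits MUM if and only if $\mathcal H$ contains a curve with $N^3\neq0$.
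\end{proof}

\section{The 3-folds of Borcea--Voisin type and their deformations}\label{sec: BV}

Let $n\in\{2,3,4,6\}$ and $\zeta=e^{2\pi i/n}$. Let $\alpha$ be an automorphism of order $n$ of a K3 surface $S$ with $\alpha^*\omega_S=\zeta\omega_S$. Let $G=\langle\alpha\rangle$ act on an elliptic curve $E$ with $\alpha^*\omega_E=\zeta^{-1}\omega_E$, and let $X$ be a projective crepant resolution of $(S\times E)/G$. By the proof of Lemma \ref{lem: families} the choice of resolution does not matter.

An eigenvector of $\alpha^*$ has \emph{weight} $k$ if its eigenvalue is $\zeta^k$. As in \cite{CG}, $r$ and $m$ are the dimensions of the parts of $H^2(S,\C)$ of weight 0 and 1. A \emph{ramification curve} is an irreducible curve $C\subset S$ whose pointwise stabilizer $H\subset G$ is non-trivial. Its \emph{index} is $d=|H|$.

\begin{theorem}\label{thm: main}
The 3-fold $X$ does not admit MUM if and only if one of the following holds.
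\begin{enumerate}[\rm(a)]
\item $n=2$ and $r=20$.
\item $n\geq3$ and all ramification curves are rational.
\item $n=6$, there are ramification curves of positive genus, all of them are elliptic, and $\alpha^2$ multiplies their 1-forms by $\zeta^2$.
\item $n=4$ or $6$, there is an elliptic ramification curve $C$, $\alpha$ acts with order $n$ on the base of the pencil $|C|$, and the invariant fiber other than $C$ is additive. This fiber is then $IV^*$ if $n=4$, and $I_0^*$ if $n=6$.
\item $n=6$, $\Fix(\alpha^3)$ is a single curve $C$ of genus at least 2, $\alpha^2$ fixes no curve of positive genus, and $S$ contains an $E_6$ configuration of $(-2)$-curves disjoint from $C$. The genus of $C$ is then 2 or 3.
\end{enumerate}
All five cases occur. The bundle $F^2H^3$ is constant on $\Def(X)$ in cases {\rm(a)--(c)}, and is not constant in cases {\rm(d)} and {\rm(e)}.
\end{theorem}

Case (a) is in \cite{R}, and case (b) in \cite{R}, \cite{CG}. In the rest of this section $n\geq3$.

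\subsection{Hodge numbers and maximal automorphisms}
The fixed locus of a non-trivial power of $\alpha$ is smooth. It contains at most one curve of positive genus, except that an involution may fix two elliptic curves (see \cite[Section 2]{CG}). If $n=4$, $\alpha$ cannot exchange these two, since $\alpha^2$ would then act trivially on the base of their pencil. So every ramification curve of positive genus is $G$-invariant.

The deformation space $\Def(S,\alpha)$ is smooth of dimension $m-1$. Writing $\chi_j$ for the Euler characteristic of $\Fix(\alpha^j)$, the Lefschetz formula gives
\begin{equation}\label{eq: m}
4m=24-\chi_2\quad(n=4),\qquad 6m=24+\chi_1-\chi_2-\chi_3\quad(n=6).
\end{equation}
By \cite[Sections 5--7]{CG}, $H^{2,1}(X)$ is the sum of $H^{1,1}(S)_\zeta\otimes H^{1,0}(E)$ and of copies of $H^{1,0}(C)$ and $H^{1,0}(C/G)$, coming from the exceptional divisors. Thus
\begin{equation}\label{eq: h21}
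h^{2,1}(X)=m-1+\textstyle\sum_C\delta(C),
\end{equation}
where $C$ runs over the ramification curves of positive genus and $\delta(C)$ is given in Table \ref{table: models}, with $g=g(C)$ and $\gamma=g(C/G)$.

\begin{proposition}\label{prop: bc}
In cases {\rm(b)} and {\rm(c)}, $F^2H^3$ is constant and $X$ does not admit MUM.
\end{proposition}
\begin{proof}
Take for $X$ the $G$-Hilbert scheme \cite{BKR}, on which $\alpha\times\id$ acts. In case (b) $\alpha\times\id$, and in case (c) its square, acts on $H^{3,0}\oplus H^{2,1}$ by a non-real scalar. It therefore acts trivially on $H^1(T_X)$ and extends over $\Def(X)$. Apply Proposition \ref{prop: Rohde}.
\end{proof}

\begin{example}
Case (c) occurs for $y^2=x^3+c(z^2)^2$, with $c$ a general cubic polynomial and $\alpha(x,y,z)=(\zeta^4x,y,-z)$.
\end{example}

\subsection{Equations of the deformations}
Fix a ramification curve $C$ of genus $g\geq1$ and index $d$. Let $\Lambda$ be the space of rational functions $z\in H^0(\cO_S(C))$ such that $z\omega_S$ is $H$-invariant. Then $H^0(\cO_S(C))=\C\oplus\Lambda$, and $z\mapsto\operatorname{Res}_C(z\omega_S)$ identifies $\Lambda$ with $H^0(K_C)$. We write $\Lambda_k$ for the part of weight $k$; only $k\equiv-1\bmod d$ occurs.

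We write $E$ as the curve $u^d=q(x,y)$ in a weighted projective plane, as in Table \ref{table: models}. The group $H$ fixes $x$ and $y$, and acts on $u$ and on $\Lambda$ by the same character.

\begin{table}[ht]
\caption{Models of $E$.}\label{table: models}
\begin{tabular}{|c|c|c|c|c|}
\hline
$(n,d)$&$q$&degrees of $u,x,y$&weights of $u,x,y$&$\delta(C)$\\
\hline
$(3,3)$&$x(y^2-x^2)$&$1,1,1$&$2,0,0$&$6g$\\
$(4,4)$&$y^2-x^4$&$1,1,2$&$3,0,0$&$7g$\\
$(4,2)$&$xy(x^2+y^2)$&$2,1,1$&$3,2,0$&$g+2\gamma$\\
$(6,6)$&$y^2-x^3$&$1,2,3$&$5,0,0$&$8g$\\
$(6,3)$&$x(y^2-x^2)$&$1,1,1$&$2,0,3$&$2g+2\gamma$\\
$(6,2)$&$y(x^3+y^3)$&$2,1,1$&$3,2,0$&$g+\gamma$\\
\hline
\end{tabular}
\end{table}

Consider the genus one fibration $W\to S\smallsetminus C$ given by
\begin{equation}\label{eq: W}
u^d+P_1u^{d-1}+\dots+P_d=q(x,y),\qquad P_j\in\operatorname{Sym}^j\Lambda\otimes\C[x,y],
\end{equation}
where all terms have the same degree and the same weight. It has a $G$-invariant 3-form $\Omega$, the product of $\omega_S$ and the residue form of the fibers. We call \eqref{eq: W} \emph{split} if, at each zero $e$ of $q$, its left side factors as $\prod_{i=1}^d(u-\mu_{e,i})$ with $\mu_{e,i}\in\Lambda$, and $G$ permutes the divisors $\{(x:y)=e,\ u=\mu_{e,i}\}$ without changing $i$.

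\begin{proposition}\label{prop: deformations}
Let $(S,\alpha)$, a split equation and its roots $\mu_{e,i}$ depend holomorphically on $\beta$ in a polydisc, with all $P_j=0$ for $\beta=0$. Then, for small $\beta$, the 3-folds $W_\beta/G$ are birational to the fibers of a smooth family whose central fiber is a projective crepant resolution of $(S\times E)/G$.
\end{proposition}
\begin{proof}
Near a point of $C$ take a local equation $w$ of $C$ which is an eigenvector of $H$. Then $p=w^d$ is a coordinate on $S/H$, and the functions $wz$, $z\in\Lambda$, are regular on $S/H$. With $U=wu$, the equation
\begin{equation}\label{eq: local}
U^d+\textstyle\sum_j w^jP_jU^{d-j}=p\,q(x,y)
\end{equation}
extends $W_\beta/H$ across $C$, and $\Omega$ generates its dualizing sheaf. Dividing by $G/H$ we get a proper family $Y_\beta$ with $Y_0=(S\times E)/G$.

We work in the orbifold charts. At $\beta=0$ the hypersurface \eqref{eq: local} is smooth away from $p=q=0$. Near such a point $q$ is a local coordinate, and the splitting lets us write \eqref{eq: local} as
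\[\textstyle\prod_i(U-w\mu_{e,i})=p'q,\qquad\text{with }p'=p\text{ for }\beta=0.\]
Blow up the ideals $\big(q,\prod_{i\leq k}(U-w\mu_{e,i})\big)$ for $k<d$. This operation is $G$-equivariant and does nothing where $p'\neq0$. It is the pull-back of the standard simultaneous resolution of $A_{d-1}$, so the new charts are smooth over the base near $\beta=0$.

The resulting family is locally the quotient of a smooth family by a finite group preserving $\Omega$. By linearization it is locally the product of the base and $\C^3/\Gamma$, with $\Gamma\subset SL_3(\C)$. The $\Gamma$-Hilbert schemes are projective crepant resolutions \cite{BKR}. Being canonical, they glue.
\end{proof}

\begin{proposition}\label{prop: sufficient}
Suppose that, for the generic member of a one-parameter algebraic family of deformations of $(S,\alpha)$, possibly constant, there are eigenvectors $z,z'\in\Lambda$ such that one of the following forms has a corner:
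\begin{enumerate}[\rm(i)]
\item for $d=3$: $\omega_S/\sqrt z$ or $\omega_S/(zz')$, with $z\in\Lambda_2$;
\item for $n=4$: $\omega_S/z$;
\item for $(n,d)=(6,2)$: $\omega_S/z$ with $z\in\Lambda_1$, or $\omega_S/\sqrt{zz'}$ with $z\in\Lambda_3$, $z'\in\Lambda_5$;
\item for $d=6$: $\omega_S/(zz')$.
\end{enumerate}
Then $X$ admits MUM.
\end{proposition}
\begin{proof}
The following equations are split. In the fourth one $z_k\in\Lambda_k$.
\begin{align}
u^3+\epsilon zxu^2&=(1+czz'^2)\,q&&(d=3),\notag\\
u^2&=q+\epsilon^2z^2x^2y^2&&(n=4,\ d=2),\notag\\
u^4+\epsilon^2z^2x^2u^2&=q&&(d=4),\notag\\
u^2&=q+\epsilon^2(z_3y^2+z_1xy+z_5x^2)^2&&(n=6,\ d=2),\label{eq: 62}\\
u^2(u^2+\epsilon^2z^2x)(u^2+\epsilon^2z'^2x)&=q&&(d=6).\notag
\end{align}
Setting $x,y,u,y,u$ respectively equal to 1, we get $\Omega=\omega_S\wedge d\xi/\sqrt{P}$, where $P$ is respectively
\begin{gather*}
Q(\xi^3+\epsilon z\xi^2+Q)\ \text{ with }Q=1+czz'^2,\qquad \xi^3+\xi+\epsilon^2z^2\xi^2,\qquad \xi^4+1+\epsilon^2z^2\xi^2,\\
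\xi^3+1+\epsilon^2(z_3+z_1\xi+z_5\xi^2)^2,\qquad \xi^3+(1+\epsilon^2z^2\xi)(1+\epsilon^2z'^2\xi).
\end{gather*}
Write the given form as $\omega_S/\sqrt h$ and let $v$ be a real-valued corner of it. In (i) take $c=0$ for the first form, and $c\in K$ with $v(c)\ll0$ for the second. In (iii) set the unused $z_k$ equal to 0. Put $\xi_0=\sqrt{-z_3/z_5}$ for the second form in (iii), and $\xi_0=0$ otherwise.

Extend $v$ by giving $\xi-\xi_0$ a large independent value, and then take $\epsilon\in K$ with $v(\epsilon)\ll0$. The term of highest degree in $\epsilon$ dominates, so $v(P)\equiv v\big(h(\xi-\xi_0)^2\big)$ modulo $v(K^*)$. Hence $v$ is a corner of $\Omega$. We may multiply $\epsilon$ and $c$ by general constants, so Proposition \ref{prop: deformations} and Lemma \ref{lem: families}(1) apply.
\end{proof}

We recall the simultaneous resolution theorem of Brieskorn and Tyurina, see \cite[Theorem 1]{KaM}. The semiuniversal deformation of a Du Val singularity has a simultaneous resolution over the Cartan algebra $\mathfrak h$, and a positive root lifts to an effective exceptional curve exactly over its hyperplane.

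\begin{proposition}\label{prop: complete}
Let $n=4$ or $6$, and let $C$ be the only ramification curve of positive genus. Up to birational equivalence, all small deformations of $X$ are obtained by deforming $(S,\alpha)$ and dividing by $G$ one of the following:
\begin{enumerate}
\item a split equation \eqref{eq: W}, if $d<n$;
\item the equation \eqref{eq: 62} with $\epsilon=1$, if $(n,d)=(6,2)$ and $\gamma=0$;
\item if $d=n$ and $\Lambda=\C z$, an equation
\begin{equation}\label{eq: fiber product}
y^2=x^3+z^{4(n-1)}A_2(\varphi)\,x+z^{6(n-1)}B_2(\varphi),\qquad\varphi=z^{-n},
\end{equation}
where $x,y$ have weights $2,3$, and $A_2,B_2$ are polynomials with $\deg A_2\leq3$.
\end{enumerate}
\end{proposition}
\begin{proof}
In each case we define a parameter space $M$ of dimension $\delta(C)$. In (1), $M$ is the space of $G$-invariant collections $(\mu_{e,i})$ with $\sum_i\mu_{e,i}=0$ for all $e$. An orbit of zeros with stabilizer $G_e$ contributes $(d-1)\,g(C/G_e)$ to its dimension. We take $P_1=0$ and obtain the other $P_j$ by equivariant interpolation, which is possible since their degree in $x,y$ is at least $\deg q-1$. In (2), $M=\Lambda_1\oplus\Lambda_3$, which the roots identify with the space in (1).

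In (3), $M$ is the Cartan algebra of $E_7$ or $E_8$, and $\eta^2=\xi^3+A_2\xi+B_2$ is the semiuniversal deformation of $\eta^2=\xi^3+\varphi^3\xi$ or $\eta^2=\xi^3+\varphi^5$. Near $C$, the quotient of \eqref{eq: fiber product} extends as the pull-back of this surface by the smooth map $\varphi$ on $S/G$. We resolve it simultaneously, and proceed elsewhere as in Proposition \ref{prop: deformations}.

We obtain a map $\kappa:\Def(S,\alpha)\times(M,0)\to\Def(X)$ between smooth germs, of the same dimension by \eqref{eq: h21}. It is surjective if $\kappa^{-1}(0)$ contains no curve. Over such a curve the family of resolutions is trivial. So all exceptional curves over a general point of $C$ deform, and they remain contracted in $Y_\beta$. In (3) this forces the parameter in $M$ to vanish. In (1) and (2) it forces each section $\mu_{e,i}-\mu_{e,j}$ of $\cO_S(C)$ to vanish on a curve close to $C$. Since $\PP(\Lambda)$ is compact and none of its members contains $C$, the parameter vanishes again. The curve thus lies in $\Def(S,\alpha)$, which contradicts the local Torelli theorem for $S$.
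\end{proof}

\subsection{The linear system $|C|$}\label{sec: linear system}
Suppose first that $g=1$ and $\Lambda=\C z$, with $z$ of weight $k$. Then $z:S\to\PP^1$ is a genus one fibration with $C=z^{-1}(\infty)$. We put $Z=z^{-1}(0)$. The Jacobian fibration has a minimal equation
\begin{equation}\label{eq: Jacobian}
y^2=x^3+a(z)x+b(z),\qquad\deg a\leq8,\quad\deg b\leq12,\qquad\omega_S=dz\wedge dx/y.
\end{equation}
Since $dx/y$ has weight $1-k$, $a$ and $b$ have weights $4(k-1)$ and $6(k-1)$. So if $k=-1$, or if $n=4$, there are polynomials $A_1,B_1$ with
\begin{equation}\label{eq: A1B1}
a=z^8A_1(\varphi),\qquad b=z^{12}B_1(\varphi),\qquad\varphi=z^{-n}.
\end{equation}

Suppose now that $g\geq2$. Let $\bar S$ be the contraction of the $(-2)$-curves disjoint from $C$. By \cite{SD}, $|C|$ defines a map $\pi:\bar S\to V\subset\PP^g$ which is either an isomorphism or a double cover of a surface of degree $g-1$. The complement of the hyperplane cutting out $C$ is the vector space $\Lambda^*$. We call $o$ its origin; $H$ acts on it by homotheties.

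Assume that $\deg\pi=2$ and that $V$ is a cone with vertex $o$ (this includes $V=\PP^2$). Then $\Lambda$ is the space of forms of degree $g-1$ in two variables $s_1,s_2$, on which a lift of $\alpha$ acts linearly. The square of $\omega_S$ descends to $V$, with poles on the branch curve. So
\begin{equation}\label{eq: cone}
\omega_S=\frac{ds_1\wedge ds_2}{\sqrt F},\qquad F=F_k+F_{k+d(g-1)}+\cdots,\qquad k\equiv2g+2\bmod d(g-1),
\end{equation}
with $F_i$ homogeneous of degree $i$ and $F_k\neq0$. The congruence expresses the action of $H$ on $\omega_S$. Since $|\omega_S|^2$ is locally integrable, $k\leq3$.

\begin{lemma}\label{lem: models}
Let $g\geq2$ and $d=3$ or $6$. Then one of the following holds:
\begin{enumerate}
\item $\deg\pi=2$ and $V$ is a cone with vertex $o$;
\item $d=3$, $\deg\pi=1$ and $o$ is a smooth point of $V$;
\item $d=3$, $g=4$ and $\Lambda$ maps $\bar S/H$ isomorphically onto a quadric in $\PP^3$.
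\end{enumerate}
\end{lemma}
\begin{proof}
If $\deg\pi=2$, then $V$ is cut out by quadrics. The constant, linear and quadratic parts of such a quadric on $\Lambda^*$ have distinct $H$-characters, so each vanishes on $V$. Thus the first two are zero and $V$ is a cone.

Let $\deg\pi=1$. If $h\in H$ multiplies $\Lambda$ by $\lambda$, it multiplies $\omega_S$ by $\lambda^{-1}$. If $o\in V$, computing at $o$ gives the factor $\lambda^2$ at a smooth point and $\lambda$ at a double point. This leaves only (2). If $o\notin V$, the projection from $o$ has degree divisible by $d$, and its image has degree at least $g-2$. The product of these degrees is $2g-2$ and $g\geq3$, which gives (3).
\end{proof}

\section{Order 2}\label{sec: 2}

\begin{proposition}
If $n=2$, then $X$ admits MUM if and only if $r\neq20$.
\end{proposition}
\begin{proof}
Let $T\subset H^2(S,\Z)$ be the anti-invariant lattice, of signature $(2,20-r)$. Then $T\otimes H^1(E,\Q)$ is a direct summand of $H^3(X,\Q)$. If $r=20$, all fixed curves are rational, this summand is all of $H^3$, and all deformations come from $E$ (see \cite[Section 4]{CG}). So $F^2H^3=H^{2,0}(S)\otimes H^1(E)$ is constant.

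If $r\leq19$, then $T$ is indefinite, of rank at least 3, and unimodular at all odd primes. By the Hasse--Minkowski theorem it is isotropic. So the moduli space of $(S,\alpha)$ has a 0-dimensional cusp, and there is a degeneration with $N_S^2\neq0$ on $T$. Letting $E$ degenerate at the same time gives $N^3=3N_S^2\otimes N_E\neq0$.
\end{proof}

\section{Order 3}\label{sec: 3}

Together with Proposition \ref{prop: bc}, the next two propositions prove Theorem \ref{thm: main} for $n=3$. They also cover curves of index 3 when $n=6$. We put $\iota=\alpha^3$, which is the identity if $n=3$. Then $\Lambda_2$ is the $\iota$-invariant part of $\Lambda$.

\subsection{Curves of genus at least 2}

\begin{proposition}\label{prop: 3 high}
If $d=3$ and $g\geq2$, then $X$ admits MUM.
\end{proposition}
\begin{proof}
We check Proposition \ref{prop: sufficient}(i) in the three cases of Lemma \ref{lem: models}. Note that $\Lambda_2\neq0$, because for $n=6$ the involution $\iota$ acts non-trivially on $C$.

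In case (2), $\iota$ is the identity or a reflection at $o$. So there are eigenvectors $z\in\Lambda_2$ and $z'$ which are local coordinates at $o$, and $\omega_S/(zz')$ has a corner.

In case (3), $\omega_S/(zz')$ descends to the quadric, and its divisor is minus the sum of two plane sections. It suffices that these meet transversally. In a suitable basis of eigenvectors the equation of the quadric is either diagonal, with at most one variable missing, or $x_0x_1+x_2x_3$ with $x_0\in\Lambda_2$. In the first case take for $z,z'$ two basis vectors which include one in $\Lambda_2$ and the missing one, if any. In the second take $x_0,x_1$.

In case (1), \eqref{eq: cone} gives $(g,k)=(2,0)$ or $k=5-g$. If $(g,k)=(2,0)$, take for $z,z'$ a basis of eigenvectors. Let $k=5-g$. If $k=3$, then $F_3$ is not a cube, since $|s_1^3+F_6|^{-1}$ is not locally integrable. We may assume that $\iota$ acts by $(s_1,s_2)\mapsto(\lambda s_1,\pm\lambda s_2)$. As $F_k$ is an eigenvector, the coordinates can also be chosen so that $F_k$ divides a quartic $s_1^2(c_1s_1^2+c_2s_2^2)$ with $c_2\neq0$. The quotient $z$ has degree $g-1$. It is $\iota$-invariant, because $\omega_S^2$ and $(ds_1\wedge ds_2)^2/(zF_k)$ are. A monomial valuation with independent values $v(s_1)>v(s_2)>0$ of ratio close to 1 is a corner of $\omega_S/\sqrt z$.
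\end{proof}

\subsection{Elliptic curves}

\begin{proposition}\label{prop: 3 elliptic}
If $d=3$, $g=1$ and $z$ has weight 2, then $X$ admits MUM.
\end{proposition}
\begin{proof}
Apply \eqref{eq: A1B1} to $H$, with $\varphi=z^{-3}$. The rational surface $S/H$ is fibered over the $\varphi$-line with Jacobian
\[R:\quad\eta^2=\xi^3+A_1(\varphi)\xi+B_1(\varphi),\qquad\deg A_1\leq2,\quad\deg B_1\leq4.\]
The fiber over $0$ is reduced and the one over $\infty$ is additive. So there are no multiple fibers, there is a section, and $S/H$ is birational to $R$. We need a corner of
\[\omega_S/\sqrt z=\varphi^{-1/2}d\varphi\wedge d\xi/\eta.\]

A small deformation of the smooth elliptic surface $R$ which keeps the type of the fiber at $\infty$ gives an $H$-equivariant deformation of $S$. If $n=6$, the involution $\iota$ extends to it if and only if $H^2(S,\Q)^\iota$ stays algebraic. Now $\iota$ acts on each smooth fiber as $-1$ followed by a translation. So $H^2(S,\Q)^\iota$ is spanned by a $G$-invariant ample class and by combinations of fiber components. It therefore suffices that the $\iota$-invariant combinations of components of the finite fibers of $R$ remain combinations of fiber components.

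Suppose $\deg B_1\leq3$. Then $R$ is $\eta^2=c(\xi,\varphi)$ with $c$ of total degree 3. The cubic part $c_3$ is not a cube, since \eqref{eq: Jacobian} is minimal. The surfaces $\eta^2=c(\xi,\varphi+\epsilon\xi)$ all have the same singularities. If $c_3$ has distinct roots, they give deformations of the required kind for small $\epsilon$, and for some $\epsilon$ the cubic part becomes divisible by $\varphi$. So, either for $R$ or for this specialization, the quartic $\varphi c_3$ has a root of multiplicity exactly 2. Then $d\varphi\wedge d\xi/\sqrt{\varphi c}$ has a simple pole on the line at infinity, and its residue has a simple pole at this root. This is a corner.

Suppose $\deg B_1=4$, so that the fiber at $\infty$ is of type $IV$. Up to a translation of $\varphi$, $R$ is the member of the simultaneous resolution of $E_6$ over some $\mu\in\mathfrak h$. The lattice $E_6$ is the orthogonal complement of the components of $IV$, modulo the fiber class. Put $w=1$ if $n=3$, and $w=-\iota^*$ on $E_6$ if $n=6$. In the latter case $\iota$ transposes two components of $IV$, so $w$ is trivial on the discriminant group and lies in the Weyl group.

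The $(-1)$-eigenspace of an involution in a Weyl group is spanned by roots. Here it consists of the invariant combinations of fiber components, so these roots vanish at $\mu$. Hence $\mu$ lies in the fixed space $\mathfrak h^w$. Moving $\mu$ in $\mathfrak h^w$ and translating $\varphi$ gives deformations of $(S,\alpha)$. Since 27 is odd, $w$ fixes one of the 27 weights of a minuscule representation. The roots orthogonal to this weight form $D_5$, so the corresponding surface has a fiber $I_1^*$. Translate it to $\varphi=0$. There $A_1$ vanishes to order 2 and $j$ has a pole, so Lemma \ref{lem: elliptic}(2) gives a corner.
\end{proof}

\section{Order 4}\label{sec: 4}

From now on $\iota=\alpha^{n/2}$. Propositions \ref{prop: two curves}, \ref{prop: 4 dP}, \ref{prop: semistable} and \ref{prop: d}, with Proposition \ref{prop: bc}, prove the equivalence in Theorem \ref{thm: main} for $n=4$. We include $n=6$ where the argument is the same.

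\subsection{Curves of genus at least 2}

\begin{proposition}\label{prop: two curves}
Let $n=4$ or $(n,d)=(6,2)$. If $g\geq2$ and $\Fix(\iota)\neq C$, then $X$ admits MUM.
\end{proposition}
\begin{proof}
A second fixed curve is contracted to a singular point of $\bar S$ over $o$. We check Proposition \ref{prop: sufficient}(ii) or (iii). Note that for $n=6$ an eigenvector $z$ such that $(\omega_S/z)^2$ is invariant has weight 1.

Let $\deg\pi=1$. Since $\iota$ acts as $-1$ on the tangent space at $o$, the Du Val point $o$ has an even equation. Its quadratic part therefore has rank at least 2. Being semi-invariant, it is non-degenerate on some $G$-stable plane. Take an eigenvector $z\in\Lambda$ whose differential defines this plane. Then $\omega_S/z$ has a simple pole along the exceptional conic of the blow-up of $o$, and its residue has simple poles at $z=0$. As $\alpha$ acts on the plane by a similitude, $(\omega_S/z)^2$ is invariant.

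Let $\deg\pi=2$ and let $V$ be smooth at $o$. Take eigenvectors $z,z'$ as local coordinates. Then $\omega_S=dz\wedge dz'/\sqrt F$, with $F$ even and $F(o)=0$. By integrability the quadratic part $F_2$ is non-zero. If it contains a square, say $z'^2$, then $\omega_S/z$ has a corner and its square is invariant. Otherwise $F_2$ is a multiple of $zz'$, and $zz'$ has weight 2. If $z$ and $z'$ have the same weight, a change of basis leads to the previous case. If not, then $n=6$, the weights are 3 and 5, and $\omega_S/\sqrt{zz'}$ has a corner.

Finally let $\deg\pi=2$ and let $V$ be singular at $o$. Then $V$ is a cone and $g\geq3$, so \eqref{eq: cone} forces $g=3$ and $k=0$. Take $z=s_1s_2$, where the $s_i$ are eigenvectors.
\end{proof}

\subsection{The del Pezzo case}\label{sec: dP}
Assume $g\geq2$ and $\Fix(\iota)=C$. Then $\Sigma=S/\iota$ is a weak del Pezzo surface of degree $g-1$, on which $\alpha$ induces an automorphism $\tau$. The section $p=\omega_S^{-2}$ of $-2K_\Sigma$ defines the image of $C$. We identify $\Lambda$ with $H^0(-K_\Sigma)$ by $z\mapsto\sigma=z/\omega_S$. Thus $\omega_S/z=1/\sigma$, and $\Lambda_1$ is the $\tau$-invariant part. Since $H^1(-K_\Sigma)=H^1(-2K_\Sigma)=0$, eigenvectors in these linear systems extend to all deformations of $(\Sigma,\tau)$. In particular such deformations come from deformations of $(S,\alpha)$.

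The general member of $|-K_\Sigma|$ is smooth. In degree at least 2 this system has no base points, and it defines a finite map of degree at most 2 on the anticanonical model $\bar\Sigma$, see \cite[Chapter 8]{Do}.

If $\sigma_1\in\Lambda_1$ and $\sigma_3\in\Lambda_3$ span a pencil with smooth general member, blowing up its base points gives a rational elliptic surface $R$ on which $\tau$ acts. With $s=\sigma_1/\sigma_3$ we have
\begin{equation}\label{eq: R}
R:\quad y^2=x^3+a(s)x+b(s),\qquad 1/\sigma_1=\dlog s\wedge dx/y .
\end{equation}
Let $R_0$ be the fiber over $s=0$.

\begin{lemma}\label{lem: dP}
If $\tau^*\sigma=\pm\sigma$ and the divisor $D$ of $\sigma$ is smooth, then $1/\sigma$ has a corner over some one-parameter family of deformations. The same holds for $1/\sigma_1$ if $R_0$ is semistable.
\end{lemma}
\begin{proof}
We have $H^2(T_\Sigma(-D))=H^2(\Omega^1_\Sigma)=0$. So the pair $(\Sigma,D)$ is unobstructed, and $H^1(T_\Sigma(-\log D))\to H^1(T_D)$ is surjective. Since $\tau$ acts trivially on $H^1(T_D)$, the invariant $j(D)$ varies in equivariant deformations. It therefore has a pole on some algebraic curve of deformations, and by Lemma \ref{lem: elliptic}(2) the residue of $1/\sigma$ has a corner. If $R_0$ is smooth, so is the divisor of $\sigma_1$. If $R_0$ is multiplicative, apply Lemma \ref{lem: elliptic}(2) to \eqref{eq: R}.
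\end{proof}

\begin{proposition}\label{prop: 4 dP}
If $n=4$, $g\geq2$ and $\Fix(\iota)=C$, then $X$ admits MUM.
\end{proposition}
\begin{proof}
If $\Lambda$ is a single eigenspace, Lemma \ref{lem: dP} applies to a general $\sigma$. Otherwise $d=2$, and we take general $\sigma_1,\sigma_3$. A fixed point of $\tau$ lifts to a fixed point of $\alpha$, so it lies on $C$. The elements of $\Lambda_3$ correspond to invariant 1-forms on $C$, so they vanish at these finitely many points. As $K_C$ has no base points, $\sigma_1$ does not vanish there. Hence $\tau$ acts freely on $R_0$. An automorphism of an additive fiber has a fixed point, so $R_0$ is semistable. Conclude by Lemma \ref{lem: dP} and Proposition \ref{prop: sufficient}(ii).
\end{proof}

\subsection{Elliptic curves}
Let $g=1$ and $n=4$ or $6$. Assume that $z$ has weight $\pm1$, i.e.\ that $\alpha$ has order $n$ on the base of $|C|$. This is automatic for $n=4$. Then $G$ acts freely outside $C\cup Z$. The weights of $a,b$ and the minimality of \eqref{eq: Jacobian} leave the following possibilities:
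\begin{itemize}
\item $n=4$: $a,b\in\C[z^4]$, and $Z$ is semistable or $IV^*$;
\item $n=6$, weight $1$: $a,b\in\C[z^6]$, and $Z$ is semistable;
\item $n=6$, weight $-1$: $a\in z^2\C[z^6]$, $b\in\C[z^6]$, and $Z$ is smooth or $I_0^*$.
\end{itemize}

\begin{proposition}\label{prop: semistable}
If $n=4$ and $Z$ is semistable, or if $n=6$ and $z$ has weight 1, then $X$ admits MUM.
\end{proposition}
\begin{proof}
We need a corner of $\omega_S/z=\dlog z\wedge dx/y$. If $Z$ is multiplicative, use Lemma \ref{lem: elliptic}(2). If $Z$ is smooth it suffices, as in Lemma \ref{lem: dP}, to show that $j(Z)$ varies on $\Def(S,\alpha)$.

For $n=4$ we have $\chi_2=0$, so $m-1=5$ by \eqref{eq: m}. For $n=6$, $\alpha$ acts on $Z$ by a translation, and on $C$ with order 3 and three fixed points. So $(\chi_1,\chi_2,\chi_3)=(3,3,0)$ and $m-1=3$. The pairs $(a,b)$, modulo scaling $z$ and $(x,y)$, also depend on 5, respectively 3, parameters. The Jacobian determines the rational transcendental Hodge structure of $S$. By the local Torelli theorem the map $(S,\alpha)\mapsto(a,b)$ has countable fibers. Its image is thus Zariski dense, and $j(Z)$ varies.
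\end{proof}

\begin{proposition}\label{prop: d}
In case {\rm(d)}, $X$ does not admit MUM.
\end{proposition}
\begin{proof}
The automorphism $\alpha^2$ preserves every component of $Z$ (see Section \ref{sec: appendix}), so $Z$ keeps its type on $\Def(S,\alpha)$. Equation \eqref{eq: A1B1} holds, and $\deg A_1\leq1$ since $a(0)=0$.

The curve $C$ is the only ramification curve of positive genus, so Proposition \ref{prop: complete} applies. If $d<n$, the Jacobian of \eqref{eq: W} also has the form \eqref{eq: fiber product}. Indeed its coefficients are polynomials in $z$ of weights 4 and 6, and the substitution $u\mapsto zu$ shows that their degrees are at most $4(d-1)$ and $6(d-1)$. Therefore, over the algebraic closure of $\C(\varphi)$, the 3-form of a general deformation of $X$ is
\[\Omega=d\varphi\wedge\frac{d\xi_1}{\eta_1}\wedge\frac{d\xi_2}{\eta_2},\qquad\eta_i^2=\xi_i^3+A_i(\varphi)\xi_i+B_i(\varphi),\qquad\deg A_1\leq1,\quad\deg A_2\leq3.\]

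Suppose that $X$ admits MUM. By Lemma \ref{lem: families}(2), such a form, with coefficients in $K$, has a corner $v$. Applying Lemma \ref{lem: elliptic}(1) twice, we find that $3v(A_i)=2v(B_i)$ and that $v$ is a corner of $d\varphi/(A_1A_2)^{1/4}$. Choose $c\in K$ with $\delta=v(\varphi-c)\notin v(K^*)$. Every non-zero $P\in K[\varphi]$ satisfies $v(P)\equiv\nu(P)\delta$ modulo $v(K^*)$, for an integer $0\leq\nu(P)\leq\deg P$. The corner condition says $\nu(A_1)+\nu(A_2)=4$. But $3\nu(A_i)=2\nu(B_i)$, so both $\nu(A_i)$ are even. Thus $\nu(A_1)=0$ and $\nu(A_2)\leq2$, a contradiction.
\end{proof}

\section{Order 6}\label{sec: 6}

\subsection{The del Pezzo case}\label{sec: dP6}
In this subsection and the next, $\Fix(\alpha^3)=C$ has genus $g\geq2$, and $\alpha^2$ fixes no curve of positive genus. We use the notation of Section \ref{sec: dP}; now $\tau$ has order 3. The degree of a curve on $\Sigma$ is its intersection with $-K_\Sigma$.

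Let $\nu$, respectively $\nu'$, be the number of fixed points of $\alpha$ on $C$ which lie, respectively do not lie, on a curve fixed by $\alpha^2$. The Chevalley--Weil formula gives
\begin{equation}\label{eq: CW}
\dim\Lambda_1=\gamma-1+\frac{\nu+2\nu'}3,\qquad\dim\Lambda_3=\gamma-1+\frac{2\nu+\nu'}3,\qquad\dim\Lambda_5=\gamma.
\end{equation}
As $g=3\gamma-2+\nu+\nu'\geq2$, both $\Lambda_1$ and $\Lambda_3$ are non-zero.

At a fixed point of $\tau$ on $\bar\Sigma\smallsetminus C$, both $\Lambda_1$ and $\Lambda_5$ vanish, since $\alpha^2$ acts non-trivially on these functions. At a fixed point on $C$, $\Lambda_5$ vanishes, since it corresponds to the invariant 1-forms. It follows that $\Lambda_1\oplus\Lambda_3$ has no base points if $g\geq3$. Indeed a base point has $\tau$-fixed image under the anticanonical map. This map has degree at most 2, so the point is fixed, and then all of $\Lambda$ vanishes there. For $g=2$ we have $\Lambda_1\oplus\Lambda_3=\Lambda$.

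So general $\sigma_1,\sigma_3$ define a surface \eqref{eq: R}. Since $\tau$ preserves $1/\sigma_1$ and has order 3 on the base,
\[a=a_0+a_1s^3,\qquad b=b_0+b_1s^3+b_2s^6 .\]
Thus $R_0$ is semistable, or $I_0^*$ (if $a_0=b_0=0\neq b_1$), or $III^*$ (if $a_0=b_0=b_1=0$).

\begin{proposition}\label{prop: 6 dP}
If $R_0$ is not $III^*$, then $X$ admits MUM.
\end{proposition}
\begin{proof}
If $R_0$ is semistable, apply Lemma \ref{lem: dP} and Proposition \ref{prop: sufficient}(iii). Let $R_0$ be $I_0^*$. The fibration of $R/\tau$ has additive fibers over $0$ and $\infty$, so it has no multiple fibers and admits a section. Contracting the corresponding invariant section of $R$ gives a weak del Pezzo surface $\Sigma'$ of degree 1. The three ends of $R_0$ given by the roots of $x^3+b_1s^3$ are disjoint $(-2)$-curves $\Gamma_i$ on $\Sigma'$, permuted by $\tau$.

Put $\Gamma=\sum\Gamma_i$. The space $H^2(T_{\Sigma'}(-\log\Gamma))$ is dual to a subspace of $H^0(\Omega^1_{\Sigma'}(\log\Gamma))=0$. So $H^1(T_{\Sigma'})\to\bigoplus H^1(N_{\Gamma_i})$ is surjective, and the target has a non-zero invariant vector. Hence there is an equivariant deformation of $\Sigma'$ along which the $\Gamma_i$ do not deform. It induces one of $R$ and, since $(-1)$-curves are stable, one of $(\Sigma,\sigma_1,\sigma_3)$. The new fiber $R_0$ no longer contains $D_4$, so it is semistable.
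\end{proof}

\begin{lemma}\label{lem: III}
The fiber $R_0$ is $III^*$ if and only if we are in case {\rm(e)}. In this case $\gamma=0$, $g\leq3$, $\dim\Lambda_1=1$, and $\tau$ acts trivially on $\operatorname{Pic}\Sigma$. Moreover, the components of positive degree of $D=\operatorname{div}\sigma_1$ have multiplicity one and are fixed pointwise by $\tau$.
\end{lemma}
\begin{proof}
The cover $S\to\Sigma$ is trivial over each connected configuration of $(-2)$-curves, so (e) means that $\Sigma$ contains $E_6$. If it does, the corresponding point of $\bar\Sigma$ is unique, hence fixed. So $\sigma_1$ vanishes there and $\sigma_3$ does not. Thus $R_0$ contains $E_6$ and is $III^*$.

Conversely, let $R_0$ be $III^*$. Having order 3, $\tau$ preserves each of its components, and also an ample class. These span a sublattice of corank 1, so $\tau$ is trivial on $\operatorname{Pic}R$. In particular all base points of the pencil are fixed.

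If $g=2$, then $\Sigma$ is the contraction of a section of $R$, and it contains $E_7$. The only component of $D$ of positive degree is an end of $III^*$. The residue of $1/\sigma_1$ on it is an invariant form with one double pole, so $\tau$ fixes it pointwise.

Let $g\geq3$. The fixed points where $\Lambda_1$ does not vanish are isolated, since $\tau$ has determinant 1 there, and $D$ avoids them. So $\Lambda_3$ does not vanish at any fixed point of $D$. On a component of $D$ of positive degree which is not pointwise fixed, a general $\sigma_3$ would then give a non-fixed base point. Hence all such components are pointwise fixed, and $\dim\Lambda_1=1$.

Let $l$ be the number of these components. Every curve fixed by $\tau$ lies in $D$, and those of positive degree lift to rational curves meeting $C$ twice. So they have degree 1 and $\nu=2l$. In \eqref{eq: CW} the integer $(\nu+2\nu')/3$ is then positive and even. This forces $\gamma=0$ and $l+\nu'=3$, so $\deg D=g-1=l$. Thus all $l$ components have multiplicity one. They are ends of $III^*$, so $l\leq2$, and the remaining components form $E_7$ or $E_6$ on $\Sigma$.
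\end{proof}

\subsection{Two families without maximal unipotent monodromy}

\begin{proposition}\label{prop: e}
In case {\rm(e)}, $X$ does not admit MUM.
\end{proposition}
\begin{proof}
By Lemma \ref{lem: III} the classes in $E_6$ are $\alpha^2$-invariant, so (e) holds on all of $\Def(S,\alpha)$. By Proposition \ref{prop: complete}(2), the deformations of $X$ are the quotients of
\[u^2=x^3+1+(z_1x+z_3)^2 .\]
The first Weierstrass coefficient of this curve is $-z_1(z_1^3-6z_3)/3$. Suppose that $X$ admits MUM. By Lemmas \ref{lem: families}(2) and \ref{lem: elliptic}(1), over some curve of parameters the form
\[\theta=f^{-1/4},\qquad f=\sigma_1(\sigma_1^3-6\sigma_3p)\in H^0(-4K_\Sigma)^\tau,\]
has a corner $v$. We may choose the curve so that the zeros of $f$ along curves of positive degree are simple. This uses Lemma \ref{lem: III} and Bertini's theorem for the pencil spanned by $\sigma_1^3$ and $\sigma_3p$.

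The form $\theta$ is rational on the cyclic cover of degree 4 defined by $f$. The group $\Z/4\Z\times\langle\tau\rangle$ acts on this cover, with $\tau$ fixing $\theta$. Take an equivariant complex model, dominating the cover, on which \eqref{eq: corner} holds. Apply Lemma \ref{lem: Deligne} to $\theta\wedge\dlog t$ and its polar divisor. We get a form $\theta'$ of the conjugate character such that $\theta'/\theta$ is a unit at the center of $v$, and $\theta'$ is regular along every divisor of the generic fiber along which $\theta$ is.

Because of its character, $\theta'=hf^{-3/4}$, with $h$ a $\tau$-invariant rational section of $-2K_\Sigma$. Over curves of positive degree $\theta$ is regular. Hence $\theta'$ is regular there, and this implies that $h$ is. The invariant function $h/\sigma_1^2$ on $\bar\Sigma$ can thus have poles only along curves fixed pointwise by $\tau$, and of order at most 2. The order along such a curve is a multiple of 3, so $h/\sigma_1^2\in K^*$. Consequently $v(\sigma_1^4/f)\in v(K^*)$, and $v$ is a corner of
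\[1/\sigma_1=\dlog s\wedge dx/y,\qquad y^2=x^3+a_1s^3x+b_2s^6.\]
By Lemma \ref{lem: elliptic}(1), $9v(s)\equiv12v(s)$ modulo $v(K^*)$, and $v$ is a corner of $s^{-7/4}ds$. So $v(s)\in v(K^*)$ and $v$ is a corner of $ds$. This is impossible, since $ds=(s-c)\dlog(s-c)$ for a $c\in K$ with $v(s-c)\notin v(K^*)$.
\end{proof}

\subsection{End of the proof of Theorem \ref{thm: main}}
Let $n=6$. By Propositions \ref{prop: bc}, \ref{prop: d} and \ref{prop: e}, $X$ does not admit MUM in cases (b)--(e). Assume that none of these holds.

Suppose first that some ramification curve $C$ is elliptic, with $z$ of weight $k\neq3$. Then $k=1,2$ or $5$. For $k=1$ and $k=2$ use Propositions \ref{prop: semistable} and \ref{prop: 3 elliptic}. For $k=5$ the fiber $Z$ is smooth, since (d) is excluded. Its 1-form $\operatorname{Res}(\omega_S/z)$ has weight 2, so $\alpha$ has order 3 on $Z$. Thus $Z$ is a ramification curve of index 2 whose function $1/z$ has weight 1, and Proposition \ref{prop: semistable} applies to $Z$.

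Otherwise $\alpha^2$ fixes no elliptic curve and, since (b) and (c) are excluded, there is a ramification curve of genus $g\geq2$. If one such curve has index 3, use Proposition \ref{prop: 3 high}. If one has index 6, Lemma \ref{lem: models} and \eqref{eq: cone} give $g=2$ and $F(0)\neq0$. Then $\omega_S/(s_1s_2)$ has a corner and Proposition \ref{prop: sufficient}(iv) applies. In the remaining case $d=2$ and $\alpha^2$ fixes no curve of positive genus. If $\Fix(\alpha^3)\neq C$, use Proposition \ref{prop: two curves}. If $\Fix(\alpha^3)=C$, use Lemma \ref{lem: III} and Proposition \ref{prop: 6 dP}.

The remaining assertions on cases (d) and (e) are proved in the Appendix. \qed

\section{Appendix: the Table}\label{sec: appendix}

\subsection{Case (d)}
Take general $A_1$ of degree 1, and general $B_1$ of degree 2 if $n=4$ and of degree 1 if $n=6$. The K3 surface
\[y^2=x^3+A_1(t^n)x+B_1(t^n),\qquad\alpha(x,y,t)=(x,y,\zeta t),\]
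is of type (d), with $z=1/t$ and $d=n$. For $n=4$ the automorphism $(x,-y,\zeta^{-1}t)$ gives $d=2$ and $z$ of weight 1. To obtain $d<n$ and weight $-1$, make a logarithmic transformation of order $n/d$ at $\varphi=0$ on the rational surface with coefficients $A_1,B_1$, and then the base change $\varphi=t^n$.

For any $S$ of type (d), the fiber of $S/G$ under $Z$ is additive, hence not multiple. So near $Z$ the surface $S$ is equivariantly isomorphic to its Jacobian. From \eqref{eq: Jacobian} one reads that $\alpha$ preserves all components of $Z$ if $n=4$ and $z$ has weight $-1$, and exchanges two arms of $Z$ otherwise. The Lefschetz formula on $Z$ and on $C$ then gives the $\chi_j$ in Table \ref{table: exceptions}.

\subsection{Case (e)}
If $g=2$, then $\bar\Sigma$ is $y^2=x^3+a_1s^3x+b_2s^6$. The eigenvector $p$ has the form $x-c$, and $b_2\neq0$ because $C$ is smooth. After scaling, $S$ is the minimal model of
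\[y^2=(w^2+c)^3+s^3(w^2+c)+s^6,\qquad\alpha(s,w,y)=(\zeta^4s,-w,y).\]

If $g=3$, then $\bar\Sigma$ is a double plane with coordinates $x_0\in\Lambda_1$ and $x_1,x_2\in\Lambda_3$. The two curves over $x_0=0$ meet only at the $E_6$ point, so by invariance we may take the equation to be $y^2=x_0^3x_1+x_2^4$. Moreover $p=y+Q(x_1,x_2)$ for a quadratic form $Q$. So $S$ is the minimal model of the quartic
\[(w^2-Q(x_1,x_2))^2=x_0^3x_1+x_2^4,\qquad\alpha:\ x_0\mapsto\zeta^4x_0,\quad w\mapsto-w.\]

Conversely, for general $c$ and $Q$ these surfaces are of type (e), with $C=\{w=0\}$. Here $\chi_1=g+2$ and $\chi_3=2-2g$. Since $\tau$ is trivial on $\operatorname{Pic}\Sigma$, we have $\chi_2=2(13-g)-\chi_1$.

\subsection{Hodge numbers}

\begin{proposition}\label{prop: table}
The Hodge numbers in cases {\rm(d)} and {\rm(e)} are exactly those in Table \ref{table: exceptions}. For each of these 3-folds $F^2H^3$ is not constant. In particular no maximal automorphism acts on the period with order 3, 4 or 6.
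\end{proposition}
\begin{proof}
The numbers $m$ and $h^{2,1}$ are given by \eqref{eq: m} and \eqref{eq: h21}. By the orbifold Euler formula, $2(h^{1,1}-h^{2,1})$ equals $6\chi_1+3\chi_2$ for $n=4$ and $4\chi_1+4\chi_2+2\chi_3$ for $n=6$, see \cite[Section 3]{B2}.

Over $\Def(S,\alpha)$ the variation $H^3(X)$ contains $H^1(C)(-1)$, so it suffices to see that $C$ varies in moduli. In case (e) this is visible from the equations. In case (d) the pairs $(A_1,B_1)$ have $m-1$ moduli. As in Proposition \ref{prop: semistable} a Zariski dense set of them occurs, so $j(C)$ varies.
\end{proof}

\begin{table}[ht]
\caption{The 3-folds without MUM and with non-constant $F^2H^3$.}\label{table: exceptions}
\begin{tabular}{|c||c|c|c|c|c|c||c|c|}
\hline
case&$n$&$d$&$g$&weight of $z$&$\chi_1,\chi_2\,(,\chi_3)$&$m$&$h^{1,1}$&$h^{2,1}$\\
\hline\hline
(d)&4&4&1&$-1$&$8,8$&4&46&10\\
(d)&4&2&1&$-1$&$8,8$&4&42&6\\
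(d)&4&2&1&$1$&$8,8$&4&40&4\\
\hline
(d)&6&6&1&$-1$&$4,6,4$&3&34&10\\
(d)&6&3&1&$-1$&$4,6,4$&3&30&6\\
(d)&6&2&1&$-1$&$4,6,4$&3&28&4\\
\hline
(e)&6&2&3&&$5,15,-4$&3&41&5\\
(e)&6&2&2&&$4,18,-2$&2&45&3\\
\hline
\end{tabular}
\end{table}

\begin{thebibliography}{FFMP}
\bibitem[Bo]{Bo} C. Borcea, \emph{K3 surfaces with involution and mirror pairs of Calabi--Yau manifolds}, in Mirror Symmetry II, AMS, 1997.
\bibitem[BH]{BH} S. Brandhorst, T. Hofmann, \emph{Finite subgroups of automorphisms of K3 surfaces}, arXiv:2112.07715.
\bibitem[BKR]{BKR} T. Bridgeland, A. King, M. Reid, \emph{The McKay correspondence as an equivalence of derived categories}, J. Amer. Math. Soc. 14 (2001).
\bibitem[B1]{B1} D. Burek, \emph{Hodge numbers of generalised Borcea--Voisin threefolds}, arXiv:1702.04913.
\bibitem[B2]{B2} D. Burek, \emph{Fixed-locus relations and purely non-symplectic automorphisms of order 6 on K3 surfaces}, arXiv:2312.07253.
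\bibitem[CG]{CG} A. Cattaneo, A. Garbagnati, \emph{Calabi--Yau 3-folds of Borcea--Voisin type and elliptic fibrations}, arXiv:1312.3481.
\bibitem[CvS]{CvS} S. Cynk, D. van Straten, \emph{Picard--Fuchs operators for octic arrangements I (the case of orphans)}, arXiv:1709.09752.
\bibitem[De]{De} P. Deligne, \emph{Th\'eorie de Hodge II}, Publ. Math. IH\'ES 40 (1971).
\bibitem[Do]{Do} I. Dolgachev, \emph{Classical Algebraic Geometry}, Cambridge University Press, 2012.
\bibitem[FFMP]{FFMP} F. Figueroa, S. Filipazzi, J. Moraga, J. Peng, \emph{Complements and coregularity of Fano varieties}, arXiv:2211.09187.
\bibitem[G]{G} A. Garbagnati, \emph{New families of Calabi--Yau 3-folds without maximal unipotent monodromy}, arXiv:1005.0094.
\bibitem[GvG]{GvG} A. Garbagnati, B. van Geemen, \emph{The Picard--Fuchs equation of a family of Calabi--Yau threefolds without maximal unipotent monodromy}, Int. Math. Res. Not. (2010).
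\bibitem[HLS]{HLS} J. Halverson, C. Long, B. Sung, \emph{On the scarcity of weak coupling in the string landscape}, arXiv:1710.09374.
\bibitem[KaM]{KaM} S. Katz, D. R. Morrison, \emph{Gorenstein threefold singularities with small resolutions via invariant theory for Weyl groups}, J. Algebraic Geom. 1 (1992).
\bibitem[KM]{KM} J. Koll\'ar, S. Mori, \emph{Classification of three-dimensional flips}, J. Amer. Math. Soc. 5 (1992).
\bibitem[Mo]{Mo} D. R. Morrison, \emph{Compactifications of moduli spaces inspired by mirror symmetry}, Ast\'erisque 218 (1993).
\bibitem[NX]{NX} J. Nicaise, C. Xu, \emph{The essential skeleton of a degeneration of algebraic varieties}, arXiv:1307.4041.
\bibitem[R]{R} J. C. Rohde, \emph{Maximal automorphisms of Calabi--Yau manifolds versus maximally unipotent monodromy}, arXiv:0902.4592.
\bibitem[SD]{SD} B. Saint-Donat, \emph{Projective models of K3 surfaces}, Amer. J. Math. 96 (1974).
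\bibitem[Sen]{Sen} A. Sen, \emph{Orientifold limit of F-theory vacua}, Phys. Rev. D 55 (1997).
\bibitem[Sz]{Sz} B. Szendr\H{o}i, \emph{Artin group actions on derived categories of threefolds}, J. Reine Angew. Math. 572 (2004).
\bibitem[V]{V} C. Voisin, \emph{Miroirs et involutions sur les surfaces K3}, Ast\'erisque 218 (1993).
\end{thebibliography}

\end{document}
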